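\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CJ}{\mathcal{J}}

\title{One-sided Reconstruction and the Classification\\ of Locally Moving Actions on Chains and Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCleary and Rubin proved that an isomorphism between two locally moving groups of a chain or circle is induced by a map between the Dedekind completions, provided that both groups are $d$-interval-transitive. Here $d=2,3,3,4$ in the linear, monotonic, circular and monocircular cases respectively.

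{\bf Theorem 1} Only one of the two groups need be $d$-interval-transitive. For circles the other need not even be assumed locally moving, if it can map each bounded interval into each other one.

{\bf Theorem 2} Suppose that a locally moving group can map each bounded interval into each other one, and satisfies the transitivity hypothesis at a single interval. Then either its action is unique, or all its locally moving actions of the same type arise by reordering the gaps of one lamination. This gives a necessary and sufficient condition for reconstruction.

{\bf Theorem 3} For circles the numbers $3$ and $4$ cannot be lowered, which answers questions of McCleary and Rubin. Theorem 2 becomes false for chains if the hypothesis at a single interval is deleted.

{\bf Theorem 4} For locally moving groups, nest-transitivity and span-transitivity imply high interval-transitivity, and hence first order reconstruction.
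\end{abstract}

\section{Introduction}

We consider the four types of permutation groups $\pair NG$ studied by McCleary and Rubin \cite{MR}. Let $N$ be a dense chain without endpoints. Then $\pair NG$ is \emph{linear} if $G$ preserves the order, and \emph{monotonic} if each element preserves or reverses it. If instead $N$ is a dense circularly ordered set (a \emph{circle}), the corresponding terms are \emph{circular} and \emph{monocircular}. The type is part of the data. The action always extends to the Dedekind completion $\bar N$.

Intervals are open and nonempty. An interval is \emph{bounded} if it has two distinct endpoints in $\bar N$. The support $\supp(g)$ is the set of points of $\bar N$ moved by $g$, and $g$ is \emph{bounded} if its support lies in a bounded interval.

\begin{defn}
(1) $\pair NG$ is \emph{locally moving} if each interval contains the support of a nonidentity element.

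(2) It is \emph{$n$-interval-transitive} if, whenever $I_1,\dots,I_n$ and $J_1,\dots,J_n$ are two sequences of disjoint intervals, each listed in linear (circular) order, some $g\in G$ has $g(I_i)\cap J_i\ne\emptyset$ for all $i$. It is \emph{highly interval-transitive} if this holds for all $n$.

(3) It is \emph{inclusion-transitive} if each bounded interval can be mapped into each other one.

(4) The \emph{critical degree} $d$ is $2,3,3,4$ for the linear, monotonic, circular and monocircular types respectively.
\end{defn}

A $d$-interval-transitive group is inclusion-transitive. An inclusion-transitive group has dense orbits in $\bar N$, and is locally moving as soon as it has one nonidentity bounded element.

\begin{defn}
A \emph{realization} of $\pair NG$ is a faithful locally moving action of $G$, of the same type, on a Dedekind complete chain or circle. Two realizations are \emph{equivalent} if there is an equivariant monotonic (monocircular) bijection between them. $\pair NG$ is \emph{rigid} if every realization is equivalent to $\bar N$.
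\end{defn}

We recall what is known. The main theorem of \cite{MR} says that any two $d$-interval-transitive realizations are equivalent, and that the action can then be interpreted in $G$ by first order formulas. Examples 13.1 and 13.2 there show that $d$ cannot be lowered for chains. The principal questions left open (Questions 7.22, 7.25 and 12.3) concern the corresponding degrees for circles.

Call an action \emph{locally sweeping} if every point of every interval $U$ is moved by an element supported in $U$. Such actions are highly interval-transitive. On the real line and circle they are the actions covered by Rubin's theorem on locally dense groups \cite{Ru1,BEM}. Brum, Matte Bon, Rivas and Triestino \cite{BMRT} obtained one-sided results for them. (Their terms for locally moving and locally sweeping are ``micro-supported'' and ``locally moving''.) If $G$ is locally sweeping on the real line, each faithful minimal action on the line is conjugate to the given one or preserves a lamination, and each minimal locally moving action is conjugate to the given one. If $G$ is locally sweeping on the real circle, each faithful minimal action on that circle factors onto the given one. They also produce groups with many inequivalent minimal locally moving actions on the line, by varying orders on a tree.

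Our results reach groups which are not locally sweeping, and apply to arbitrary chains and circles. Theorem~\ref{ONE} says that every locally moving $d$-interval-transitive group is rigid. Thus the transitivity hypothesis of \cite{MR} can be deleted on one side. On the remaining side it can be localized:

\begin{defn}\label{CLAN}
A bounded interval $U$ of $\bar N$ is a \emph{clan} if for all intervals $I,I'\subseteq U$ and $K_1,\dots,K_{d-1}$ disjoint from $U$, there is $g\in G$ such that
\[
g(I)\cap I'\neq\emptyset\quad\text{and}\quad g(K_i)\cap K_i\ne\emptyset\quad(1\le i\le d-1).
\]
\end{defn}

Under $d$-interval-transitivity every bounded interval is a clan. Also, $U$ is a clan whenever the elements supported in $U$ have an orbit dense in $U$. Given inclusion-transitivity and just one clan, Theorem~\ref{CLASS} lists all realizations, and Corollary~\ref{CRIT} says exactly when there is only one. The word ``clan'' comes from the theory of 2-structures \cite{ER}. The classification is an infinite equivariant relative of the $PQ$-trees of Booth and Lueker \cite{BL}, and its use of uncrossed sets follows the decomposition theory of \cite{CE}.

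One would like the same classification with no clan. Example~\ref{VAL} shows that this is false, already for a countable chain. We do not classify the realizations of groups without clans.

Section~\ref{PRE} places all realizations on one Boolean algebra. Section~\ref{CORE} proves one-sided reconstruction, and Section~\ref{LAM} the classification. Section~\ref{TRANS}, which can be read on its own, treats nest- and span-transitivity. Section~\ref{EX} contains the examples, including the one which shows that $d$ is optimal for circles.

\section{Preliminaries}\label{PRE}

Through Section~\ref{LAM}, $\pair NG$ is locally moving and inclusion-transitive, and $X=\bar N$. Let $B$ be the complete Boolean algebra of regular open subsets of $X$, with operations $+$, $\cdot$, $-$. We use the following theorem of Rubin.

\begin{theorem}[{\cite{Ru2}, \cite[Theorem 6.13]{MR}}]\label{RUBIN}
An isomorphism between two locally moving groups of any of the four types is induced by a unique isomorphism between their algebras of regular open sets.
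\end{theorem}

We therefore identify the regular open algebra of every realization with $B$. An equivariant homeomorphism between realizations induces the identity on $B$, and so is unique.

It is convenient to close up each complete chain to a circle by adjoining a fixed point $\infty$. This does not change $B$. The word ``bounded'' keeps its original meaning. An \emph{arc} of a realization is a circular interval $(a,b)$ with $a\ne b$, viewed as an element of $B$. So the arcs of a chain are the bounded intervals, their complements, and the rays. Two elements $U,V\in B$ \emph{cross} if the four \emph{corners} $(\pm U)\cdot(\pm V)$ are nonzero. The following facts hold in any realization.

\begin{itemize}
\item[(A1)] The sum of an upward directed family of arcs is an arc or $1$.
\item[(A2)] Two arcs cross iff their endpoints are distinct and interlaced. Their corners are then arcs.
\item[(A3)] If $U\neq0,1$ is not an arc, there are disjoint intervals $I,K,I',K'$, in this circular order, with $I,I'\le U$ and $K,K'\le -U$.
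\end{itemize}

\begin{lemma}\label{INF}
Let $X$ be a chain and $Y$ a realization. Bounded intervals of $X$ are bounded in $Y$, and $\infty$ is the only point of $Y$ fixed by $G$.
\end{lemma}

\begin{proof}
A bounded interval of $X$ can be mapped below any nonzero element of $B$. This gives the first claim. If $G$ fixed $y\ne\infty$, it would permute the two rays at $y$. A bounded interval of $X$ meeting both could not then be mapped into one of them.
\end{proof}

\begin{lemma}\label{ARCS}
Two realizations $Y,Y'$ are equivalent iff every arc of $Y$ is an arc of $Y'$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $y\in Y$, and let $U$ range over the arcs of $Y$ containing $y$. The closed arcs $\cl_{Y'}(U)$ form a downward directed family, so their intersection is nonempty and connected. It has empty interior because the $U$'s have infimum $0$. Hence it is a single point $\tau(y)$.

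The map $\tau$ is equivariant, and $\tau(U)\subseteq\cl_{Y'}(U)$ for each arc $U$ of $Y$. By compactness $\tau$ is continuous. Its image is dense and closed, so it is onto.

Given $y\ne y'$, divide $Y$ into consecutive arcs $U,W,U',W'$ with $y\in U$ and $y'\in U'$. Since $U+W$ and $U+W'$ are arcs of $Y'$, the arcs $W$ and $W'$ abut $U$ in $Y'$, one at each end. Thus $U$ and $U'$ have disjoint closures in $Y'$, and $\tau(y)\ne\tau(y')$.

So $\tau$ is a homeomorphism of complete circles, and hence monocircular. For chains it fixes $\infty$, by Lemma~\ref{INF}.
\end{proof}

\section{The core reconstruction results}\label{CORE}

\begin{theorem}[One-sided Reconstruction Theorem]\label{ONE}
Let $\pair{N_1}{G_1}$ be locally moving and $d$-interval-transitive, let $\pair{N_2}{G_2}$ be of the same type, and let $\alpha:G_1\cong G_2$. Assume either that

{\rm (a)} $\pair{N_2}{G_2}$ is locally moving, or that

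{\rm (b)} $N_2$ is a circle and $\pair{N_2}{G_2}$ is inclusion-transitive.

\noindent Then there is a unique monotonic (monocircular) bijection $\tau:\bar N_1\to\bar N_2$ with $\alpha(g)=\tau g\tau^{-1}$ for all $g\in G_1$.
\end{theorem}

Case (b) reduces to case (a) by the next result.

\begin{theorem}\label{AUTO}
Let $\pair NG$ be locally moving and inclusion-transitive, with $N$ a circle. Then every faithful inclusion-transitive action of $G$ on a circle is locally moving.
\end{theorem}

The first order part of \cite{MR} also becomes one-sided. We use it in the following form \cite[Theorems 7.12, 7.18, 7.20, 7.23]{MR}. For the locally moving $d$-interval-transitive groups of a given type, fixed formulas without parameters interpret in $G$ its action on a certain dense invariant set $\mathit{Ep}(N,G)\subseteq\bar N$, equipped with the betweenness (separation) relation. The interpretation identifies the acting group with $G$ itself.

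\begin{cor}\label{FO}
Let $\pair{N_1}{G_1}$ and $\pair{N_2}{G_2}$ be locally moving and of the same type, with $G_1$ and $G_2$ elementarily equivalent. If the first is $d$-interval-transitive, so is the second, and the two actions on the sets $\mathit{Ep}(N_i,G_i)$ are elementarily equivalent.
\end{cor}

\noindent{\bf Deduction of Corollary~\ref{FO} from Theorem~\ref{ONE}.}
Evaluate the interpreting formulas in $G_2$. They give an action of $G_2$ elementarily equivalent to that of $G_1$ on $\mathit{Ep}(N_1,G_1)$. Being a faithful, locally moving, $d$-interval-transitive action of the given type on a dense chain (circle) is a first order property. So $G_2$ has such an action. By Theorem~\ref{ONE} its completion is equivalent to $\bar N_2$. Hence $\pair{N_2}{G_2}$ is $d$-interval-transitive, and the same formulas interpret its action on $\mathit{Ep}(N_2,G_2)$.\qed

\bigskip\noindent{\bf The proofs}

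\begin{lemma}\label{CLANARC}
A clan is an arc of every realization $Y$.
\end{lemma}

\begin{proof}
The condition in Definition~\ref{CLAN} extends to arbitrary nonzero $I,I'\le U$ and $K_i\le-U$ in $B$. So we may apply it to intervals of $Y$. Suppose the clan $U$ is not an arc of $Y$.

If $Y$ is a chain, there are intervals $I<K_1<I'$ of $Y$ with $I,I'\le U$ and $K_1\le -U$. An element $g$ such that $g(I)$ meets $I'$ and $g(K_1)$ meets $K_1$ must reverse the order of $Y$. This settles the linear case. In the monotonic case, replace $K_1$ by two disjoint subintervals $K_1,K_2$. The conditions on these two force $g$ to preserve order, again a contradiction.

If $Y$ is a circle, take $I,K_1,I',K_2$ as in (A3). The triples $(I,K_1,K_2)$ and $(I',K_1,K_2)$ have opposite orientations, so the element $g$ reverses orientation. This settles the circular case. In the monocircular case, replace $K_2$ by two disjoint subintervals $K_2,K_3$. The conditions on $K_1,K_2,K_3$ force $g$ to preserve orientation.
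\end{proof}

\begin{proof}[Proof of Theorem~\ref{ONE}(a)]
Use $\alpha$ to regard $Y=\bar N_2$ as a realization of $\pair{N_1}{G_1}$. Let $U$ be a bounded interval of $X=\bar N_1$, and let $I,I',K_i$ be as in Definition~\ref{CLAN}. Shrink the $K_i$ to make them pairwise disjoint. Since $U$ is convex, $I$ and $I'$ occupy the same position relative to the $K_i$. So $d$-interval-transitivity supplies the required $g$, and $U$ is a clan.

By Lemma~\ref{CLANARC}, all bounded intervals of $X$ are arcs of $Y$. So are their complements, and by (A1) so are the rays of $X$. Apply Lemma~\ref{ARCS}.
\end{proof}

The proof of Theorem~\ref{AUTO} needs a standard dichotomy. We include it because our circles need not be separable.

\begin{lemma}\label{COMM}
Let $H,K$ be commuting groups of orientation-preserving homeomorphisms of a complete circle $Y$. Then one of the derived groups $H'$, $K'$ has a fixed point.
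\end{lemma}

\begin{proof}
If $H$ has a finite orbit, it acts on it cyclically and $H'$ fixes it pointwise. Otherwise let $Z$ be a minimal nonempty closed $H$-invariant set. It is unique: a second one would meet only finitely many components of $Y-Z$, and their endpoints would form a finite invariant set. So $K$ preserves $Z$. The fixed set in $Z$ of any $k\in K$ is closed and $H$-invariant, hence is empty or all of $Z$.

Lift $Z$ to the chain covering $Y$. The lifts of elements of $K$ induce a group acting freely on the resulting complete chain $\tilde Z$. A nonidentity element has orbits unbounded in both directions, since a bounded monotone sequence of iterates converges to a fixed point. Hence the pointwise order on this group is total and Archimedean. By H\"older's theorem the group is abelian, so $K'$ fixes $Z$ pointwise.
\end{proof}

The idea of comparing two actions through fixed points of small subgroups is taken from the treatment of the circle in \cite{BMRT}. We work with a closed relation instead of a map, and so do not need a locally sweeping action.

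\begin{proof}[Proof of Theorem~\ref{AUTO}]
Let $Y$ be the completion of the second circle. For an arc $I$ of $X$, let $R_I$ be the group of elements supported in $I$ which preserve the orientation of $Y$, and put $M_I=R_I'$.

Nonidentity bounded elements have infinite order, so taking squares shows that $R_I\neq\{\Id\}$. Choose $b\in R_I-\{\Id\}$ and an arc $J\subseteq I$ disjoint from $b(J)$. Then $b$ does not centralize $R_J$, so $M_I\ne\{\Id\}$. If $g(I)\le -I$, then $R_I$ commutes with its conjugate $R_{g(I)}$. By Lemma~\ref{COMM}, $M_I$ has a fixed point in $Y$. Let
\[
E=\{(x,y)\in X\times Y \mid M_I \text{ fixes } y \text{ whenever } x\notin\cl(I)\}.
\]
This set is closed and $G$-invariant. For fixed $x$, the arcs with $x\notin\cl(I)$ are upward directed, so compactness of $Y$ gives $E\ne\emptyset$. The projection of $E$ to $Y$ is closed and invariant, hence is all of $Y$. On the other hand $E\ne X\times Y$, because the action on $Y$ is faithful.

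Choose arcs $I$ of $X$ and $V$ of $Y$ with $\cl(I)\times V$ disjoint from $E$. For $y\in V$ there is $x$ with $(x,y)\in E$. Then $x\notin\cl(I)$, so $M_I$ fixes $y$. Thus the nontrivial group $M_I$ is the identity on $V$. Inclusion-transitivity on $Y$ now gives local movability.
\end{proof}

\section{Laminations and the classification}\label{LAM}

\begin{defn}
A \emph{lamination} is a $G$-invariant set $\Lambda$ of arcs of $X$ which is dense in $B$, is closed under complements, and has no two crossing members. Its members are \emph{leaves}. A \emph{triple} consists of three pairwise disjoint leaves. The \emph{gap} of a triple is
\[
\gamma(I_1,I_2,I_3)=\{L\in\Lambda\mid L\text{ meets at most one }I_i\}.
\]
Two members of a gap $\gamma$ are \emph{associated} if some member of $\gamma$ contains both. The sums of the association classes are the \emph{sides} of $\gamma$, and $\Omega_\gamma$ is the set of sides.
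\end{defn}

When $X$ is a chain, every ray is crossed by a translate of any given bounded interval, namely a translate containing the finite endpoint of the ray. So no leaf is a ray.

\begin{lemma}\label{GAP}
Let $\gamma=\gamma(I_1,I_2,I_3)$.

{\rm (1)} For each leaf $L$, exactly one of $L$, $-L$ belongs to $\gamma$.

{\rm (2)} Association is an equivalence relation with upward directed classes. The sides are pairwise disjoint, and $I_1,I_2,I_3$ lie in different sides.

{\rm (3)} Any three leaves lying in different sides of $\gamma$ have gap $\gamma$.
\end{lemma}

\begin{proof}
(1) If both belonged to $\gamma$, some $I_i$ would meet neither. If neither did, some $I_i$ would meet both. As $I_i$ does not cross $L$, it would contain $L$ or $-L$, and that leaf would belong to $\gamma$.

(2) Any two members of $\gamma$ both miss some $I_i$. As they do not cross, they are nested or disjoint. The assertions follow, since no member of $\gamma$ contains two of the $I_i$.

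(3) Each member of $\gamma$ meets only one side, so $\gamma$ is contained in the new gap. Equality follows from (1).
\end{proof}

We write a circular order as an alternating function $c$ from triples of distinct elements to $\{\pm1\}$ satisfying
\begin{equation}\label{COC}
c(x_2,x_3,x_4)-c(x_1,x_3,x_4)+c(x_1,x_2,x_4)-c(x_1,x_2,x_3)=0 .
\end{equation}

\begin{defn}
An \emph{arrangement} of $\Lambda$ is a choice of circular orders $c_\gamma$ on the sets $\Omega_\gamma$ such that each $g\in G$ carries $c_\gamma$ to $\chi(g)c_{g(\gamma)}$. Here $\chi:G\to\{\pm1\}$ is a homomorphism, required to be trivial for the linear and circular types. The \emph{reverse} arrangement is $(-c_\gamma)$.
\end{defn}

Let $\CJ$ be the smallest set of arcs of $X$ which contains the clans and is closed under complements, corners of crossing pairs, and directed sums other than $1$. Let $\Lambda_0$ consist of the members of $\CJ$ which cross no member of $\CJ$. Both sets are $G$-invariant, and are defined from the given action alone.

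\begin{theorem}[Classification Theorem]\label{CLASS}
Let $\pair NG$ be locally moving and inclusion-transitive, and suppose that it has a clan. Then one of the following holds.

{\rm (1)} $\CJ$ contains all arcs, and $\pair NG$ is rigid.

{\rm (2)} $\Lambda_0$ is a lamination, and the realizations up to equivalence correspond bijectively to the arrangements of $\Lambda_0$ up to reversal.

\noindent The correspondence in {\rm (2)} also holds for any lamination consisting of clans and their complements.
\end{theorem}

For a gap $\gamma$, let $O(\gamma)$ be the set of circular orders on $\Omega_\gamma$ preserved by the stabilizer of $\gamma$.

\begin{cor}\label{CRIT}
Suppose in addition that $\pair NG$ is linear or circular.

{\rm (1)} For a lamination as in Theorem~\ref{CLASS}, the realizations are parametrized by $\bigl(\prod_\gamma O(\gamma)\bigr)/\pm$, where $\gamma$ runs over representatives of the orbits of gaps.

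{\rm (2)} $\pair NG$ is rigid iff, for every lamination, $G$ is transitive on the gaps and $|O(\gamma)|=2$.
\end{cor}

These results follow from two propositions. The first does not involve clans.

\begin{prop}\label{ARR}
Let $\Lambda$ be any lamination. The realizations in which all leaves are arcs, up to equivalence, correspond bijectively to the arrangements of $\Lambda$, up to reversal.
\end{prop}

\begin{proof}
Given an arrangement and a triple with gap $\gamma$, let $c(I_1,I_2,I_3)$ be the value of $c_\gamma$ on the three sides containing the $I_i$. By Lemma~\ref{GAP}(3),
\begin{equation}\label{SHRINK}
c\text{ is unchanged when a leaf is replaced by a smaller leaf.}
\end{equation}

Let $Y$ be an oriented realization in which all leaves are arcs. By (A1), the sides of each gap are disjoint arcs of $Y$. So $Y$ defines an arrangement, and $c$ gives the orientation in $Y$ of every triple. Equivalent realizations give the same arrangement up to reversal.

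Suppose $Y$ and $Y'$ give the same arrangement, and some arc $U$ of $Y$ is not an arc of $Y'$. By (A3) and density there are four leaves, alternately below $U$ and $-U$, in circular order in $Y'$. They are then in circular order in $Y$, which is impossible. So $Y$ and $Y'$ are equivalent, by Lemma~\ref{ARCS}.

It remains to construct a realization from an arbitrary arrangement.

{\bf Step 1.} \emph{Identity \eqref{COC} holds for pairwise disjoint leaves $I_1,\dots,I_4$.} The leaf $I_4$ belongs to $\gamma=\gamma(I_1,I_2,I_3)$. If it lies in a fourth side, all four triples have gap $\gamma$, and \eqref{COC} is inherited from $c_\gamma$. Otherwise we may suppose, by symmetry, that some $L\in\gamma$ contains $I_3$ and $I_4$. Then $-L$ contains $I_1$ and $I_2$. By \eqref{SHRINK},
\[
c(I_1,I_2,I_3)=c(I_1,I_2,L)=c(I_1,I_2,I_4),
\]
\[
c(I_1,I_3,I_4)=c(-L,I_3,I_4)=c(I_2,I_3,I_4),
\]
and \eqref{COC} follows.

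{\bf Step 2.} \emph{The points.} Let $P$ be the set of maximal downward directed subsets of $\Lambda$. Each $p\in P$ is upward closed. It has no lower bound in $\Lambda$, since a leaf strictly below such a bound could be added to $p$.

For each leaf $L$, exactly one of $L,-L$ is in $p$. Indeed, if neither is, then each member of $p$ meets both, and so contains one of them. By directedness one of $L,-L$ is then a lower bound for $p$.

It follows that distinct elements of $P$ contain disjoint leaves. By \eqref{SHRINK} and Step 1, $c$ defines a circular order on $P$, on which $G$ acts with sign $\chi$.

{\bf Step 3.} \emph{The circle.} Put $[L]=\{p\in P\mid L\in p\}$. This set is infinite, since $L$ contains infinitely many disjoint leaves. It is convex, since for distinct $q,q'\notin[L]$ the value $c(p,q,q')$ is the same for all $p\in[L]$. Every nonempty interval $(q,q')$ of $P$ contains some $[L]$: choose $p$ in it, and $L\in p$ belonging to neither $q$ nor $q'$. In particular, no three points of $P$ are consecutive. Identify the two points of each consecutive pair. The result is a dense circle. Let $Y$ be its completion.

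Each $[L]$ determines an arc $L^Y$, the interior of the closure of its image. These arcs are dense in the regular open algebra of $Y$, and disjoint leaves give disjoint arcs. If $L\le L'$ then $L^Y\le L'^Y$. The converse also holds, since otherwise there is a leaf below $L\cdot(-L')$. An order isomorphism between dense subsets of complete Boolean algebras extends uniquely to the algebras. Thus $B$ is equivariantly isomorphic to the regular open algebra of $Y$. So $G$ acts on $Y$ faithfully, the action is locally moving, and it induces the given arrangement.

Finally, let $X$ be a chain. By inclusion-transitivity any two bounded leaves lie in a third. So the complements of the bounded leaves form an element of $P$, and it is fixed by $G$. Taking its image as $\infty$ makes $Y$ a realization of the required type.
\end{proof}

\begin{prop}\label{STRONG}
If there is a clan, then either $\CJ$ contains all arcs of $X$, or $\Lambda_0$ is a lamination.
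\end{prop}

\begin{proof}
Call $a,b\in X$ \emph{joined} if $a=b$ or $(a,b)\in\CJ$. This relation is symmetric. By (A2), the four endpoints of two crossing members of $\CJ$ are pairwise joined.

Let $E$ be a maximal set of pairwise joined points containing the endpoints of some clan. Then $E$ is closed. For if $a\in\cl(E)-E$ and $e\in E$, one of the two arcs between $a$ and $e$ is a directed sum of arcs with endpoints in $E$. If $E=X$, we have the first alternative.

Otherwise let $(a,b)$ be a component of $X-E$. It belongs to $\CJ$. Suppose that it crosses a member of $\CJ$, with endpoints $p\in(a,b)$ and $q\in(b,a)$. Then $p$ is joined to $a$, $b$ and $q$. For any other $e\in E$, one of the pairs $\{e,a\}$, $\{e,b\}$ separates $p$ from $q$. So $p$ is joined to $e$ as well. This contradicts the maximality of $E$.

Hence $(a,b)\in\Lambda_0$. It is not a ray, since rays are crossed by translates of a clan. So $\Lambda_0$ contains a bounded interval, and is dense by inclusion-transitivity. The other properties of a lamination are immediate.
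\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLASS} and Corollary~\ref{CRIT}]
By Lemma~\ref{CLANARC}, (A1) and (A2), each member of $\CJ$ is an arc of every realization. If $\CJ$ contains all arcs, apply Lemma~\ref{ARCS}. Otherwise apply Proposition~\ref{STRONG}, and then Proposition~\ref{ARR}. The latter applies equally to any lamination contained in $\CJ$. This proves the theorem.

When $\chi$ is trivial, an arrangement amounts to an independent choice from $O(\gamma)$ for one gap in each orbit. Each $O(\gamma)$ contains the order induced by $X$ and its reverse. So the condition in Corollary~\ref{CRIT}(2) says that each lamination has only two arrangements. It is necessary by Proposition~\ref{ARR}, and sufficient by the theorem.
\end{proof}

\section{Transitivity properties}\label{TRANS}

Section 8 of \cite{MR} gives reconstruction in second order logic under two further hypotheses, both stated in $\bar N$. The group is \emph{nest-transitive} if for bounded intervals $K$ and $I\subseteq J$, where $I$ and $J$ have no common endpoint, some $g$ has $I\subseteq g(K)\subseteq J$. A group on a chain is \emph{span-transitive} if for $a\ne b$ and bounded intervals $I\subseteq J$, some $g$ sends one of $a,b$ into $I$ and the other outside $J$.

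\begin{theorem}\label{HIGH}
A locally moving $\pair NG$ is highly interval-transitive in each of the following cases.

{\rm (1)} $N$ is a chain and $\pair NG$ is span-transitive.

{\rm (2)} $N$ is a circle, and for any two distinct points of $\bar N$ and any two disjoint intervals, some $g$ sends one of the points into each interval.
\end{theorem}

Nest-transitivity implies (1) for chains and (2) for circles. So the first order interpretation quoted in Section~\ref{CORE} applies to all the groups in Theorems 8.3(2) and 8.10(2) of \cite{MR}. Part (2) also answers Question 12.3(2) of \cite{MR} affirmatively: approximate double transitivity on a complete circle suffices for high transitivity.

\begin{proof}
By \cite[Theorem 12.14]{MR}, a locally sweeping action on a complete chain or circle is highly interval-transitive. We show that $X=\bar N$ is locally sweeping. The last step in (1) follows the pattern of the laminar alternative of \cite{BMRT}.

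(1) Let $H_b$ be the group of bounded elements $f$ with $\cl(\supp(f))<b$. We claim that $H_b$ moves each $a<b$. Suppose that it fixes $a$, and let $b'$ be the supremum of all $b$ with this property. Orbits are dense \cite[Proposition 8.9]{MR}, so some bounded element moves $a$, and $b'$ is a point of $X$. The group $H_{b'}$ fixes $a$. Every bounded element which fixes $a$ also fixes $b'$, by the definition of $b'$.

Choose a bounded $f\neq\Id$, an interval $I\subseteq\supp(f)$, and a bounded interval $J\supseteq\cl(\supp(f))$. Let $g$ send one of $a,b'$ into $I$ and the other outside $J$. If $g(a)\in I$, then $g^{-1}fg$ lies in $H_{b'}$ and moves $a$. If $g(b')\in I$, then $g^{-1}fg$ fixes $a$ and moves $b'$. Both are impossible, and the claim follows.

Now let $a<x<b$, and choose $f\in H_b$ moving $x$. By the claim, the orbits of $H_x$ in $(-\infty,x)$ are cofinal there. So some $h\in H_x$ sends $\inf(\supp(f))$ above $a$. Then $hfh^{-1}$ is supported in $(a,b)$ and moves $x$.

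(2) Let $G^0_p$ be the group of elements which are the identity near $p$. Choose nonidentity $f,f'$ whose supports have disjoint closures. Any two points $p\ne x$ can be sent one into $\supp(f)$ and the other into $\supp(f')$. Hence $G^0_p$ moves $x$.

Let $U$ be a bounded interval, $x\in U$, and $A=X-U$. The group $G_x^0$ has no fixed point in the chain $X-\{x\}$. So some $h\in G_x^0$ sends the least point of $A$ beyond the greatest. Since $h$ is the identity near $x$, the sets $h^n(A)$ converge to a point $z\ne x$. Choose $k\in G^0_z$ moving $x$. For large $n$, the element $h^{-n}kh^n$ is the identity on $A$ and moves $x$.
\end{proof}

\section{Counterexamples}\label{EX}

We state three examples and then construct them. As in \cite{MR}, \emph{$n$-o-transitive} means transitive on $n$-tuples of distinct points in circular order. It implies $n$-interval-transitivity.

\begin{example}\label{TREE}
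A dense subset $C$ of the real circle, and locally moving groups $G_0\le G_1\le G_2$ on $C$, such that:

(1) $G_0$ is circular and 2-o-transitive, and has an automorphism induced by no monocircular bijection of $\bar C$. It has exactly two realizations.

(2) $G_2$ is monocircular and 3-o-transitive, and has an automorphism induced by no monocircular bijection of $\bar C$.

(3) $G_1$ is circular and 3-o-transitive, but not 4-interval-transitive.

(4) $G_1$ is isomorphic to a locally moving monocircular group on $C$ which contains orientation-reversing elements.
\end{example}

Parts (1) and (2) answer Questions 7.22 and 7.25 of \cite{MR} negatively. Part (3) does the same for Questions 12.3(1) and 12.3(3), and shows that Theorem~\ref{ONE} covers circular groups which are not locally sweeping. By (4), the two types in that theorem must agree.

\begin{example}\label{WREATH}
For each $k\ge1$, a finitely generated locally moving linear group with exactly $2^{k-1}$ realizations. For $k=1$ it is rigid but not 2-interval-transitive.
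\end{example}

\begin{example}\label{VAL}
A locally moving inclusion-transitive linear group $G$ on a countable chain, such that:

(1) For every lamination, $G$ is transitive on the gaps and $|O(\gamma)|=2$.

(2) Some automorphism of $G$ is induced by no monotonic bijection of the completion.

\noindent Thus the clan cannot be omitted from Theorem~\ref{CLASS} or Corollary~\ref{CRIT}.
\end{example}

In the first two examples the leaves are the half-trees of a tree. The gap of a triple then consists of the half-trees missing its median vertex. So the gaps correspond to the vertices, and the sides of a gap to the edges at its vertex.

\bigskip\noindent{\bf Construction of Example~\ref{TREE}.}
We use groups with prescribed local action in the style of \cite{BM}, and reverse alternate levels as in \cite[Examples 13.1, 13.2]{MR}.

Let $T$ be the tree of countably infinite valence, with vertices coloured $0$ and $1$ so that neighbours differ. Give the edges at each vertex $v$ a dense circular order $c_v$. Let $C$ be the set of ends. Orient three ends by the order at their median vertex. This is a circular order, by the argument of Step 1 of Proposition~\ref{ARR}. It is dense, and the half-trees form a countable base of convex open sets. So $\bar C$ is the real circle.

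An automorphism $g$ of $T$ has \emph{signature} $(\varepsilon_0,\varepsilon_1)$ if it carries $c_v$ to $\varepsilon_ic_{g(v)}$ whenever $v$ has colour $i$. An isomorphism between locally finite subtrees which respects a given signature extends to an automorphism with that signature. To see this, work outward one vertex at a time, using the homogeneity of the countable dense circle.

Let $G_2$ consist of the automorphisms of signature $(+,+)$ or $(-,-)$. Let $G_1$ consist of those of signature $(+,+)$, and $G_0$ of the colour-preserving elements of $G_1$. Extending maps between lines shows that $G_0$ is 2-o-transitive. Extending maps between tripods shows that $G_1$ is 3-o-transitive.

An element of $G_0$ fixing an edge can be replaced by the identity on one side of that edge. So the elements of $G_0$ supported in a half-tree are transitive on its ends. Hence all three groups are locally moving, and the half-trees are clans.

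Four half-trees attached to one vertex contain only quadruples of ends with a common median. Four half-trees separated into two pairs by an edge contain no such quadruple. This proves (3).

Let $\psi$ be a colour-preserving automorphism of signature $(+,-)$. If $g$ has signature $(\varepsilon,\varepsilon)$, then $\psi g\psi^{-1}$ has signature $(\varepsilon,\varepsilon)$ when $g$ preserves colours, and $(-\varepsilon,-\varepsilon)$ when $g$ exchanges them. So $\psi$ normalizes $G_0$ and $G_2$, and $\psi G_1\psi^{-1}$ proves (4).

The map $\psi$ is a homeomorphism of $C$, so it acts on $B$. By the uniqueness in Theorem~\ref{RUBIN}, a monocircular bijection inducing the same automorphism of $G_0$ or $G_2$ would act on half-trees as $\psi$ does. But $\psi$ preserves the orientation of triples with median of colour $0$, and reverses it for colour $1$. So there is no such bijection.

Finally, $G_0$ has two orbits of vertices. Each vertex stabilizer is 3-o-transitive on the edges at that vertex, so $|O(\gamma)|=2$. Corollary~\ref{CRIT}(1) gives two realizations.\qed

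\bigskip\noindent{\bf Construction of Example~\ref{WREATH}.}
Order the finitely supported functions $\Z\to\Z$ by their greatest differing coordinate. Let $s$ be the shift. Let $w_n$ add $1$ to coordinate $n$ when all higher coordinates vanish, and fix all other points. Let $G$ be generated by $s^k,w_0,\dots,w_{k-1}$. It contains every $w_n$. For $k=1$ this is the group of Brin \cite{Br} and Navas \cite{Na}.

A \emph{ball} is a set obtained by prescribing all coordinates above some level. Each interval contains a ball, and each bounded interval lies in one. The $w_n$ generate a transitive group, and the elements supported in a ball are transitive on it. So $G$ is locally moving and inclusion-transitive. The balls are clans, and with their complements they form a lamination.

There are $k$ orbits of gaps. The sides of a gap are the complement of a ball and its maximal sub-balls. The stabilizer fixes the former and acts on the latter as $\Z$ acts on itself. Since $\Z$ has two invariant orders, $|O(\gamma)|=2$, and Corollary~\ref{CRIT}(1) gives the count.

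The difference of two points in their greatest differing coordinate is locally constant and $G$-invariant. So $G$ is not 2-interval-transitive.\qed

\bigskip\noindent{\bf Construction of Example~\ref{VAL}.}
We work in the Hahn field $\Q((t^{\Q}))$. Let $v(a)$ be the least exponent occurring in $a$, and order the field by the sign of the corresponding coefficient. Let $R$ be the ring of finite sums, and put
\[
u=\sum_{n\ge1}t^{1-1/n},\qquad A=R+Ru .
\]
If $r,s\in R$ and $s\ne0$, the exponents of $r/s$ lie in $\frac1m\Z$ for some $m$. The exponent $1-\frac1{m+1}$ of $u$ does not. Hence $v(u+r/s)<1$, that is,
\[
v(r+su)<v(s)+1 .
\]
In particular $1$ and $u$ are independent over $R$, and $\sigma(r+su)=r-su$ defines an $R$-linear involution of $A$. For $a=r+su$ we have $v(\sigma a)\ge\min\{v(a),v(s)\}\ge v(a)-1$. By symmetry,
\begin{equation}\label{DIST}
|v(\sigma a)-v(a)|\le1\qquad(a\ne0).
\end{equation}

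Let $G$ consist of the order-automorphisms $g$ of $A$ for which $\sigma g\sigma$ also preserves order. It contains the maps $x\mapsto t^qx+b$ for $q\in\Q$ and $b\in A$, so it is inclusion-transitive.

Take $b\neq0$ with $v(b)>2$. Let $f$ add $b$ on the convex subgroup $D=\{x\mid v(x)>0\}$ and be the identity elsewhere. If $x\in D$ and $y\notin D$, then \eqref{DIST} gives $v(\sigma(x-y))\le1<v(\sigma b)$. So adding $b$ to $x$ does not change the sign of $\sigma(x-y)$. Thus $f$ is a bounded element of $G$, and $G$ is locally moving.

The map $\sigma$ normalizes $G$, and is a homeomorphism of $A$ by \eqref{DIST}. It is not monotonic, since it fixes $0$ and $1$ and negates the positive element $u$. The uniqueness in Theorem~\ref{RUBIN} now gives (2).

For (1), by Proposition~\ref{ARR} it suffices to prove the following: \emph{a realization $Y$ in which some bounded interval $U$ of $X=\bar A$ is an arc is equivalent to $X$.} By Lemma~\ref{INF}, $U$ is a bounded interval of $Y$.

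Let $\theta_a$ be translation by $a$. The set of points of $Y$ which $\theta_a$ moves upward determines an element of $B$ invariant under all translations. Such an element is $0$ or $1$. So $\theta_a\ge\Id$ or $\theta_a\le\Id$ on $Y$, and the pointwise order defines a linear order $\prec$ on the group $A$. This order is invariant under multiplication by $t^q$.

If $V,V'$ are disjoint intervals of $Y$, some $\theta_a(V)$ meets $V'$, and then $V<V'$ in $Y$ iff $0\prec a$. The same description holds for $X$ and the original order $<$. So if $\prec$ is $<$ or its reverse, every interval of $X$ is convex in $Y$, and Lemma~\ref{ARCS} finishes the proof.

Choose $m$ so large that $\theta_a(U)$ meets $U$ whenever $v(a)>m$. The sum of these translates is a bounded interval of both $X$ and $Y$. Its stabilizer $S$ in $A$ is therefore a nonzero proper subgroup, convex for both $<$ and $\prec$. Each $t^qS$ is also convex for both. Since $S$ is $<$-convex, it is defined by a lower bound on $v$, and $D$ is the union of those $t^qS$ which it contains. Hence $D$ is $\prec$-convex.

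So $\prec$ induces an order on the group $\{x\mid v(x)\ge0\}/D\cong\Q$. This is the usual order or its reverse. Multiplying by the powers $t^q$, we conclude that $\prec$ is $<$ or its reverse.\qed

\end{document}
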